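\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\title[Smith normal forms of distance Laplacians of trees]{Marked paths and the Smith normal forms of the distance Laplacians of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjectures of Abiad and Alfaro that a tree is determined by the Smith normal form of its distance Laplacian, and by that of its distance signless Laplacian. For infinitely many $n$, both forms agree at once on at least $2^{n^{1/20}}$ trees with $n$ vertices. The proof rests on a rule for exchanging branches of a tree over the integers.
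\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tree on $n$ vertices, with distance matrix $D(T)$. The \emph{transmission} $\tr(u)$ of a vertex $u$ is the sum of its distances to all vertices, and $\Tr(T)$ is the diagonal matrix of the transmissions. The \emph{distance Laplacian} and the \emph{distance signless Laplacian} of $T$ are \cite{AH13}
\[
D^L(T)=\Tr(T)-D(T),\qquad D^Q(T)=\Tr(T)+D(T).
\]

The usual invariants of $D(T)$ are poor at telling trees apart. Its determinant depends only on $n$, by the Graham--Pollak formula \cite{GP}. So does its Smith normal form \cite{HW}, and almost every tree shares its distance spectrum with another tree \cite{McKay}. The two Laplacians seemed to behave in the opposite way. Aouchiche and Hansen \cite{AH18} found that the spectrum of either one separates all trees with at most $20$ vertices, and conjectured that it determines every tree. Abiad and Alfaro \cite{AA} found the same for the Smith normal forms, and made two conjectures:
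\begin{quote}
\emph{Every tree is determined by the Smith normal form of $D^L$.\\
Every tree is determined by the Smith normal form of $D^Q$.}
\end{quote}
To our knowledge both have remained open. Trees with equal invariants are usually built by attaching a limb at one of two cospectral vertices, following Schwenk \cite{Schwenk}. Fan, Zhang and Wang \cite{FZW} recently carried this out for Smith forms of generalized adjacency matrices. The difficulty for $D^L$ and $D^Q$ is that the diagonal entries in a limb depend on the whole tree.

We prove that both conjectures are false. We obtain (i) an explicit counterexample to the first, (ii) counterexamples to the first of every large order, and (iii) large families that refute the two conjectures simultaneously.
\medskip

Parts of our argument can be phrased in the language of the combinatorial proof of the Graham--Pollak formula by Briand, Esquivias-Quintero, Guti\'errez, Lillo and Rosas \cite{BEGLR}. They regard a distance as a number of paths with one marked step. They then route these paths through an auxiliary network, in which a marked step becomes a \emph{bridge}, and cancel the families of paths that collide. We sort the marked steps by whether they point towards or away from a chosen vertex. The branches at that vertex then communicate with the rest of the tree through only two bridges. This holds over $\Z$, so it controls the Smith form as well as the determinant. The rest of the tree sees only a small part of the cokernel of the branches, which we call the \emph{core}, and branches with the same core and a few equal numerical invariants can trade places.

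Section \ref{sec:prelim} fixes the notation. Section \ref{sec:route} introduces the route matrix, and Section \ref{sec:cores} proves the exchange rule. In Section \ref{sec:stars} we compute with branches that are stars. This is enough for our first result, proved in Section \ref{sec:example}.

\begin{mainthm}\label{thm:A}
There are two non-isomorphic trees on $7162$ vertices, of diameter $5$, whose distance Laplacians have the same Smith normal form.
\end{mainthm}

In Section \ref{sec:econ} we show that many collections of stars share a core, provided that certain numbers attached to the stars involve few primes. Section \ref{sec:assembly} assembles such collections into trees. The construction can defeat several matrices at once.

\begin{mainthm}\label{thm:B}
Let $\Lambda$ be a finite set of even integers. For every sufficiently large $n$ there are at least $2^{n^{1/20}}$ pairwise non-isomorphic trees $T$ on $n$ vertices such that, for each $\lambda\in\Lambda$, all the matrices $D^L(T)-\lambda I$ have the same Smith normal form.
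\end{mainthm}

\begin{mainthm}\label{thm:C}
Let $\Lambda$ be a finite set of even integers. For infinitely many $n$ there are at least $2^{n^{1/20}}$ pairwise non-isomorphic trees $T$ on $n$ vertices such that, for each $\lambda\in\Lambda$,
\begin{enumerate}
\item all the matrices $D^L(T)-\lambda I$ have the same Smith normal form, and
\item all the matrices $D^Q(T)-\lambda I$ have the same Smith normal form.
\end{enumerate}
These trees also have the same degree sequence and the same transmission sequence.
\end{mainthm}

The case $\Lambda=\{0\}$ of Theorem \ref{thm:C} refutes both conjectures, even if the two Smith forms are used together. The arithmetic needed for Theorems \ref{thm:B} and \ref{thm:C} is deferred to Section \ref{sec:technical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

If $uu'$ is an edge of a tree on $n$ vertices, and the side of this edge containing $u'$ has $s$ vertices, then
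\begin{equation}\label{eq:step}
\tr(u')=\tr(u)+n-2s.
\end{equation}

A \emph{bundle} is a rooted forest $F$. To \emph{hang} $F$ at a vertex $v$ of a tree $W$ is to join every root of $F$ to $v$ by an edge. We call $v$ the \emph{hub} and write $W+F$ for the resulting tree. For vertices $u,w$ of $W+F$, put $h(u)=d(u,v)$, and let $M(u,w)$ be the number of edges common to the paths from $u$ to $v$ and from $w$ to $v$.

We write $|F|$ for the number of vertices of $F$, and $\|F\|=\sum_{u\in F}h(u)$. For $w\in W$ we have
\begin{equation}\label{eq:outside}
\tr(w)=\sum_{w'\in W}d(w,w')+|F|\,h(w)+\|F\|.
\end{equation}

\subsection{Smith forms and cokernels}

The cokernel of an integer matrix $X$ of order $n$ is $\coker X=\Z^n/X\Z^n$. Two such matrices have the same Smith normal form if and only if their cokernels are isomorphic. Finitely generated abelian groups can be cancelled: $G\oplus N\cong G'\oplus N$ implies $G\cong G'$.

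A \emph{test} is a pair $(\varepsilon,\lambda)$ with $\varepsilon\in\{1,-1\}$ and $\lambda\in\Z$. Its matrix is
\[
X(T)=\Tr(T)-\varepsilon D(T)-\lambda I.
\]
Thus $\varepsilon=1$ gives $D^L-\lambda I$, and $\varepsilon=-1$ gives $D^Q-\lambda I$.

\section{The route matrix of a bundle}\label{sec:route}

Fix a test and a tree $T=W+F$ on $n$ vertices, with hub $v$. As in \cite{BEGLR}, we view $d(u,w)$ as the number of ways to mark a step of the path from $u$ to $w$. A marked step pointing towards $v$ is an edge that separates $u$ from $v$ but does not separate $w$ from $v$. There are $h(u)-M(u,w)$ of these. Likewise, $h(w)-M(u,w)$ marked steps point away from $v$. This gives the classical identity
\begin{equation}\label{eq:marked}
D(T)=h\one\tp+\one h\tp-2M.
\end{equation}

Note that $M(u,w)=0$ when $u\in F$ and $w\in W$. The matrix $\Tr(T)-\lambda I+2\varepsilon M$ is therefore block diagonal. Call its blocks $K=K(F)$ and $K_W$. Let $U=U(F)$ and $U_W$ be the restrictions to $F$ and to $W$ of the two-column matrix $(\one\mid h)$. The \emph{route matrix} is
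\[
\mathcal R=\begin{pmatrix}K&0&U\\0&K_W&U_W\\U\tp&U_W\tp&\varepsilon J\end{pmatrix},
\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The two nonzero entries of $\varepsilon J$ are the bridges, one for each direction of the marked step.

\begin{lem}\label{lem:route}
We have $\coker X(T)\cong\coker\mathcal R$.
\end{lem}

\begin{proof}
The block $\varepsilon J$ is its own inverse, so it can be used to clear its rows and columns by integer operations. What remains is $(K\oplus K_W)-\varepsilon(\one h\tp+h\one\tp)$, which is $X(T)$ by \eqref{eq:marked}.
\end{proof}

Put $t=\tr(v)-\lambda$, and call $(n,t,\varepsilon)$ the \emph{setting} of the hub. By \eqref{eq:step}, the matrices $K$ and $U$ depend only on $F$ and the setting, so we may speak of them without mentioning $W$. By \eqref{eq:outside}, the matrices $K_W$ and $U_W$ depend on $F$ only through $|F|$ and $\|F\|$.

\section{Cores and the exchange rule}\label{sec:cores}

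Fix a setting, and let $F$ be a bundle for which $K$ is nonsingular. We attach to $F$ the finite group $A=\coker K$, the rational $2\times2$ matrix $\Gamma=U\tp K^{-1}U$, and the homomorphisms
\[
\iota:\Z^2\to A,\quad y\mapsto[Uy],
\qquad
\chi:A\to(\Q/\Z)^2,\quad [a]\mapsto U\tp K^{-1}a .
\]

\begin{de}
Suppose that $A=C\oplus N$, with $\im\iota\subseteq C$ and $\chi(N)=0$. Then $C$ is a \emph{core} of $F$ and $N$ is its \emph{remainder}. An \emph{isomorphism of cores} is a group isomorphism $\varphi:C\to C'$ with $\varphi\iota=\iota'$ and $\chi'\varphi=\chi$ on $C$.

Two bundles $F$ and $F'$ are \emph{interchangeable} if $|F|=|F'|$, $\|F\|=\|F'\|$, $\Gamma=\Gamma'$, and they have isomorphic cores.
\end{de}

Nothing is required of the remainders. Cores can be chosen one prime at a time. We write $A_p$, $\iota_p$ and $\chi_p$ for the $p$-primary components.

\begin{lem}[Exchange rule]\label{lem:exchange}
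Let $F$ and $F'$ be interchangeable in the setting of the hub of $W+F$, and let $N$ and $N'$ be the remainders of two isomorphic cores. Then
\[
\coker X(W+F)\oplus N'\cong\coker X(W+F')\oplus N .
\]
\end{lem}

\begin{proof}
By \eqref{eq:outside}, the hub has the same setting in both trees. Write
\[
\mathcal R=\begin{pmatrix}K&V\\V\tp&P\end{pmatrix},\qquad V=(0\mid U).
\]
The matrix $P$, of order $d=|W|+2$, is the same for $F$ and $F'$. Let $\hat\iota:\Z^d\to A$ and $\hat\chi:A\to(\Q/\Z)^d$ be $\iota$ and $\chi$, extended by zero in the first $d-2$ coordinates. Consider the homomorphism
\[
\Z^{|F|}\oplus\Z^d\to A\oplus\Q^d,\qquad (a,b)\mapsto\big([a],\;b-V\tp K^{-1}a\big).
\]
Its kernel is spanned by the first $|F|$ columns of $\mathcal R$. Its image is
\[
E=\{(x,\xi)\in A\oplus\Q^d:\ \xi+\hat\chi(x)=0\text{ in }(\Q/\Z)^d\}.
\]
The images of the last $d$ columns span
\[
E_0=\big\{\big(\hat\iota(y),\,(P-(0\oplus\Gamma))y\big):y\in\Z^d\big\}.
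\]
Hence $\coker\mathcal R\cong E/E_0$.

Let $E_C$ be the part of $E$ with $x\in C$. Since $\chi(N)=0$, we have $E=E_C\oplus N$. Since $\im\iota\subseteq C$, we have $E_0\subseteq E_C$. So $\coker\mathcal R\cong(E_C/E_0)\oplus N$. The group $E_C/E_0$ is determined by $P$, $\Gamma$ and the isomorphism type of the core, and is therefore the same for $F$ and $F'$. Lemma \ref{lem:route} completes the proof.
\end{proof}

In particular, suppose that a tree carries $F$ at one hub and $F'$ at another hub with the same transmission. Swapping the two bundles takes two applications of the rule, and the remainders cancel. The Smith form is unchanged.

The following criterion will be used for the explicit example.

\begin{lem}\label{lem:elementary}
Suppose that $F$ has a core whose $p$-part is annihilated by $p$. Then $F$ has a core whose $p$-part is determined, up to isomorphism of cores, by $\Gamma$ and $\ker\iota_p$.
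\end{lem}

\begin{proof}
The pairing $\langle[a],[b]\rangle=a\tp K^{-1}b\bmod\Z$ on $A$ is nondegenerate, and $\chi(x)\cdot y=\langle x,\iota(y)\rangle$. So $\im\chi_p$ is the annihilator of $\ker\iota_p$. Also $\chi\iota$ is multiplication by $\Gamma$. Hence $\Gamma$ and $\ker\iota_p$ determine the vector spaces $\chi(\im\iota_p)\subseteq\im\chi_p$. Fix a complement $B$ of the first in the second.

The $p$-part $C_p$ of the given core is a vector space, and $\chi(C_p)=\im\chi_p$. Choose a subspace $B_1\subseteq C_p$ that $\chi$ maps isomorphically onto $B$. The sum $\im\iota_p+B_1$ is direct, and it has a complement in $C_p$ that lies in $\ker\chi$. Move this complement to the remainder. What is left is $(\Z^2/\ker\iota_p)\oplus B$, and its two maps are determined by the data.
\end{proof}

\section{Bundles of stars}\label{sec:stars}

A \emph{star of size $s\ge2$} is a root, its \emph{centre}, with $s-1$ leaves attached. From now on all bundles consist of stars. For such a bundle $K$ is block diagonal, so $A$ is the direct sum of the groups of the stars and $\Gamma$ is the sum of their matrices. Moreover, $2|F|-\|F\|$ is the number of stars.

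Let $e$ be the indicator vector of the centres. Since $h=2\cdot\one-e$, we may replace $U$ by $(e\mid\one)$. This is a unimodular change of coordinates in $\Z^2$, the same for all bundles, and it does not affect interchangeability.

In the setting $(n,t,\varepsilon)$, put
\[
\kappa=t+n-2s,\qquad \theta=t+2n-2s-2+2\varepsilon,
\]
\[
\Delta(s)=\kappa\theta+2\varepsilon\theta+2\varepsilon(s-1)\kappa .
\]

\begin{lem}\label{lem:star}
For a star of size $s$ we have $\det K=\theta^{s-2}\Delta(s)$. If $\theta\Delta(s)\ne0$, then $\Delta(s)$ annihilates $\iota$ and $\chi$, the group $A$ is annihilated by $\theta\Delta(s)$, and
\begin{equation}\label{eq:gram}
\Gamma=\frac1{\Delta(s)}\begin{pmatrix}\theta+2\varepsilon(s-1)&\theta\\ \theta&\theta+(s-1)\kappa\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:step}, listing the centre first,
\[
K=\diag(\kappa,\theta,\dots,\theta)+2\varepsilon\one\one\tp .
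\]
The last term comes from marking the \emph{stem}, the edge from the centre to the hub. In a term of the determinant, with permutation $\sigma$, each vertex $u$ either takes its diagonal weight and has $\sigma(u)=u$, or marks the stem with weight $2\varepsilon$. If at least two vertices mark the stem, swap the images of the first two. This reverses the sign; it is the involution that \cite{BEGLR} uses for a repeated arrow. In the surviving terms $\sigma$ is the identity, and the stem is marked by no vertex, by the centre, or by one leaf. These three cases give the three terms of $\theta^{s-2}\Delta(s)$.

Direct multiplication gives
\begin{align*}
K\,(\theta+2\varepsilon(s-1),-2\varepsilon,\dots,-2\varepsilon)\tp&=\Delta(s)\,e,\\
K\,(\theta,\kappa,\dots,\kappa)\tp&=\Delta(s)\,\one .
\end{align*}
This proves \eqref{eq:gram} and shows that $\Delta(s)K^{-1}U$ is integral, so $\Delta(s)$ annihilates $\iota$ and $\chi$. Finally, writing $\ell$ for the basis vector of a leaf, the columns of $K$ give the relations
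\begin{equation}\label{eq:relations}
\kappa[e]=-2\varepsilon[\one],\qquad\theta[\ell]=-2\varepsilon[\one].
\end{equation}
So $\theta\Delta(s)$ annihilates all the generators of $A$.
\end{proof}

The next two identities are checked by expanding. For the distance Laplacian, $\Delta$ is linear in $s$:
\begin{equation}\label{eq:DL}
\Delta(s)=(t+n-2s)(t+2n)+2n\qquad(\varepsilon=1).
\end{equation}
For the signless Laplacian it is quadratic, but it factors for a suitable $t$:
\begin{equation}\label{eq:DQ}
\Delta(s)=(3n-13-2s)(10n-41-4s)\qquad(\varepsilon=-1,\ t=4n-21).
\end{equation}

\section{Two trees on $7162$ vertices}\label{sec:example}

Let $n=7162=2\cdot3581$, where $3581$ is prime. In the setting $(n,2n,1)$ we have
\[
\Delta(s)=2n\,L(s),\qquad L(s)=6n+1-4s,\qquad\theta=4n-2s .
\]
We use five sizes:
\[
\begin{array}{c|ccccc}
s&32&241&442&647&844\\\hline
L(s)&205\cdot209&201\cdot209&201\cdot205&197\cdot205&197\cdot201
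\end{array}
\]
Let $F$ consist of stars of sizes $241,241,442,844$, and let $F'$ consist of stars of sizes $32,442,647,647$.

\begin{lem}\label{lem:example}
The bundles $F$ and $F'$ are interchangeable in the setting $(n,2n,1)$.
\end{lem}

\begin{proof}
Each has four stars and $1768$ vertices, so $\|F\|=\|F'\|$. By \eqref{eq:gram}, every entry of the matrix $\Gamma$ of a star is a fixed linear combination of $1$, $s$ and $1/L(s)$. Thus $\Gamma=\Gamma'$ follows from
\[
\frac2{201\cdot209}+\frac1{197\cdot201}=\frac3{197\cdot209}=\frac1{205\cdot209}+\frac2{197\cdot205}.
\]
It remains to check, for each prime $p$, that Lemma \ref{lem:elementary} applies and that $\ker\iota_p$ is the same for both bundles. The kernel for a bundle is the intersection of the kernels for its stars.

Let $p$ be odd. A star with $p\nmid\Delta(s)$ has $\iota_p=0$ and $\chi_p=0$, so its group $A_p$ goes to the remainder. Suppose that $p\mid\Delta(s)$. The number $\Delta(s)/4=3581\,L(s)$ is squarefree, and $p$ is one of
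\[
3,\ 5,\ 11,\ 19,\ 41,\ 67,\ 197,\ 3581 .
\]
We claim that $p\nmid\theta$. Otherwise $s\equiv2n\pmod p$. For $p=3581$ this would give $p\mid s$. For the other primes it would give $p\mid2n-1=14323$. Neither holds.

So the star has $A_p\cong\Z/p$. By \eqref{eq:relations} this group is generated by $[e]$, and $\ker\iota_p$ is the line modulo $p$ spanned by $(3n-2s,\,2)$. If $p=3581$, each bundle contains two stars with different lines, so $\ker\iota_p=p\Z^2$ for both. If $p\mid L(s)$, then $s\bmod p$ is determined by $p$, so all stars with $p\mid L(s)$ have the same line. The table shows that each bundle contains such a star.

Now let $p=2$, and work over the $2$-adic integers. For each star, $K/2$ is integral and $\Delta(s)/4$ is odd. If $s$ is odd, then $\theta/2$ is odd, so $K/2$ is invertible and $A_2\cong(\Z/2)^s$. If $s$ is even, the number of leaves is odd. The lattice then splits into the span of $e$ and $\one$, and the vectors supported on the leaves with sum zero. Both summands are $K$-invariant, and $\chi$ vanishes on the second. On the first, $K$ has determinant $\Delta(s)$, so its cokernel is $(\Z/2)^2$. In both cases the star has a core with $2$-part annihilated by $2$, and $\ker\iota_2=2\Z^2$.
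\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take two adjacent vertices $v_1$ and $v_2$. At $v_1$ hang a star of size $56$ and $1756$ leaves. At $v_2$ hang $1812$ leaves. Form $T$ by also hanging $F$ at $v_1$ and $F'$ at $v_2$. Form $T'$ by hanging them the other way round.

In both trees each side of the edge $v_1v_2$ has $3581$ vertices, and the diameter is $5$. By \eqref{eq:step} and a direct count,
\[
\tr(v_2)=\tr(v_1)=(1761+2\cdot1819)+(1+2\cdot1816+3\cdot1764)=14324=2n .
\]
By Lemma \ref{lem:example} and two applications of Lemma \ref{lem:exchange}, the matrices $D^L(T)$ and $D^L(T')$ have the same Smith normal form. The vertices of degrees $56$ and $844$ have a common neighbour in $T$, but not in $T'$.
\end{proof}

\section{Economical sets of stars}\label{sec:econ}

The example works because the numbers $\Delta(s)$ share their prime factors. We now turn this into a counting argument. It follows the familiar principle that many integers built from few primes must satisfy relations, as in Dixon's factoring method \cite{Dixon}.

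\begin{de}
A set $S$ of integers is \emph{economical} for the setting $(n,t,\varepsilon)$ if it has $\lceil n^{1/10}\rceil$ elements, it is contained in $[2,n^{4/5}]$, and at most $n^{1/15}$ primes divide $\prod_{s\in S}\Delta(s)$.
\end{de}

\begin{prop}\label{prop:many}
Let $n$ be sufficiently large, let $3n\le t\le5n$, and let $S$ be economical for $(n,t,\varepsilon)$. Then there are at least $n$ distinct nonempty bundles, with star sizes in $S$ and at most $2n^{9/10}$ vertices, that have the same $|F|$, $\|F\|$ and $\Gamma$ and have mutually isomorphic cores.
\end{prop}

\begin{proof}
Each nonempty subset of $S$ gives a bundle, with one star of each size in the subset. It has at most $2n^{9/10}$ vertices. We bound the number of possible invariants of these $2^{|S|}-1$ bundles. Let $\mathcal P$ be the set of primes dividing $\prod_{s\in S}\Delta(s)$. For $s\in S$ we have $0<\theta\le n^{2}$, $0<\Delta(s)\le n^3$ and $\theta\Delta(s)\le n^4$.

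The pair $(|F|,\|F\|)$ takes at most $2n^2$ values. By \eqref{eq:gram}, the entries of $\Gamma$ have absolute value at most $n^4$. Their denominators divide the least common multiple of the $\Delta(s)$, which is at most $n^{3|\mathcal P|}$. So $\Gamma$ takes at most $(3n^{4+3|\mathcal P|})^3$ values.

We next choose a small core. If $p\notin\mathcal P$, then $\iota_p$ and $\chi_p$ vanish by Lemma \ref{lem:star}, and we put $A_p$ in the remainder. If $p\in\mathcal P$, write $A_p=\bigoplus_jA_{p,j}$, with $A_{p,j}$ free over $\Z/p^j$. By Lemma \ref{lem:star}, only exponents with $p^j\le n^4$ occur.

By elimination over $\Z/p^j$, choose a basis of $A_{p,j}$ whose first two vectors span a submodule containing the components of $\iota(1,0)$ and $\iota(0,1)$. The map $\chi$ has two coordinates. A second elimination, among the remaining basis vectors, makes $\chi$ vanish on all but two of them. So at most four basis vectors need to be kept in the core, and the others go to the remainder.

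For each pair $(p,j)$, this part of the core is described by its rank, at most $8$ coordinates of $\iota$, and at most $8$ values of $\chi$. This leaves at most $5n^{64}$ possibilities. There are at most $4|\mathcal P|\log_2n$ pairs $(p,j)$.

Altogether the invariants take at most $\exp\big(O(n^{1/15}\log^2n)\big)$ values. Since $|S|\ge n^{1/10}$, some value is shared by at least $n$ bundles.
\end{proof}

Economical sets are supplied by the next proposition, whose proof is in Section \ref{sec:technical}.

\begin{prop}\label{prop:exist}\strut
\begin{enumerate}
\item Let $n$ be sufficiently large and $3n\le t\le5n$. Suppose that $t+2n=gr$ for positive integers $g$ and $r$, with $g\mid n$ and $r\le n^{1/10}$. Then $(n,t,1)$ has an economical set.
\item There are infinitely many odd $n$ such that $(n,4n-21,-1)$ has an economical set and $n$ has a divisor $q$ with $n^{1/19}\le q\le n^{1/15}$.
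\end{enumerate}
\end{prop}

\section{Several tests at once}\label{sec:assembly}

Bundles that are interchangeable for one test need not be so for another. To deal with $k$ tests we use a standard parity device: the even and the odd vectors of $\{0,1\}^k$ look the same once any one coordinate is erased.

\begin{prop}\label{prop:assembly}
Fix $k\ge2$ tests $(\varepsilon_i,\lambda_i)$, and let $n$ be sufficiently large. Let $t_1,\dots,t_k$ be integers with $|t_i-4n|\le n^{18/19}$. Suppose that each setting $(n,t_i,\varepsilon_i)$ has an economical set, and that the numbers $\tau_i=t_i+\lambda_i$ are distinct and have the same parity.

Then there are at least $2^{n^{1/20}}$ pairwise non-isomorphic trees on $n$ vertices that have the same Smith normal form for each test, the same degree sequence, and the same transmission sequence.
\end{prop}

\begin{proof}
Let $m=\lceil n^{1/20}\rceil$. For each $i$, Proposition \ref{prop:many} gives $2m$ distinct bundles $F_i^{\gamma,b}$, with $1\le\gamma\le m$ and $b\in\{0,1\}$, that are interchangeable in the setting $(n,t_i,\varepsilon_i)$. Fix mutually isomorphic cores for them, with remainders $N_i^{\gamma,b}$.

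\emph{The arms.} Put
\[
z_i=\lceil3n^{9/10}\rceil+\tfrac12\big(\max_j\tau_j-\tau_i\big),\qquad z=1+z_1+\dots+z_k .
\]
The $z_i$ are distinct integers, and $z=O(n^{18/19})$. An \emph{arm} is a vertex with $k$ children $v_1,\dots,v_k$. At $v_i$ hang one of the bundles $F_i^{\gamma,b}$, and enough leaves to give the subtree at $v_i$ exactly $z_i$ vertices. The list of the $k$ bundles is the \emph{type} of the arm.

\emph{The frame.} Join $2^{k-1}m$ arms to a root $o$. They contain $o(n)$ vertices and contribute $o(n)$ to $\tr(o)$, and neither number depends on their types. The number
\[
\tau_0=\tau_i-2n+2z+2z_i
\]
is independent of $i$, and equals $2n+o(n)$. We add the missing $n'=n-o(n)$ vertices so that $\tr(o)=\tau_0$. To do this, attach a path $o\,w_1w_2$, and distribute $n'-2$ leaves among $o$, $w_1$ and $w_2$. These vertices can contribute any integer from $n'+1$ to $3n'-3$ to $\tr(o)$, so a suitable distribution exists. Fix one.

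By \eqref{eq:step}, whatever the types, the vertex $v_i$ of every arm has transmission
\[
\tau_0+(n-2z)+(n-2z_i)=\tau_i .
\]
Its setting for the $i$th test is therefore $(n,t_i,\varepsilon_i)$.

\emph{The trees.} For $\eta\in\{0,1\}^m$, let $T_\eta$ have one arm of type
\[
\big(F_1^{\gamma,b_1},\dots,F_k^{\gamma,b_k}\big)
\]
for each $\gamma$ and each $b\in\{0,1\}^k$ with $b_1+\dots+b_k\equiv\eta_\gamma\pmod2$.

The tree $T_\eta$ has diameter $8$ and centre $o$. Its arms are the branches at $o$ that reach depth $4$. Within an arm, $v_i$ is recognized by the size $z_i$, and its bundle consists of the branches below it with at least two vertices. So $T_\eta$ determines its set of types, and hence $\eta$. Every bundle $F_i^{\gamma,b}$ occurs exactly $2^{k-2}$ times at a hub $v_i$, so the degree and transmission sequences do not depend on $\eta$.

\emph{The Smith forms.} It suffices to compare $T_\eta$ and $T_{\eta'}$ when $\eta$ and $\eta'$ differ in a single coordinate $\gamma$. Fix $i$, and let $X$ be the matrix of the $i$th test. In the $2^{k-1}$ arms indexed by $\gamma$, one after another, change $b_i$ to $1-b_i$. This turns $T_\eta$ into $T_{\eta'}$, and Lemma \ref{lem:exchange} applies at every step. Half of the steps replace $F_i^{\gamma,0}$ by $F_i^{\gamma,1}$, and half do the reverse. Hence
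\[
\coker X(T_\eta)\oplus N\cong\coker X(T_{\eta'})\oplus N,
\qquad N=\big(N_i^{\gamma,0}\oplus N_i^{\gamma,1}\big)^{2^{k-2}},
\]
and we cancel $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Enlarge $\Lambda$ so that it has at least two elements. Use the tests $(1,\lambda)$ for $\lambda\in\Lambda$, all with $t_i=4n$. Proposition \ref{prop:exist}(1) applies with $g=n$ and $r=6$. The numbers $4n+\lambda$ are distinct and even, so Proposition \ref{prop:assembly} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $\Lambda$ is nonempty. Take $n$ large and $q$ as in Proposition \ref{prop:exist}(2), and put $g=n/q$.For the tests $(-1,\lambda)$ take $t_i=4n-21$. For the tests $(1,\lambda)$ take $t_i=4n-g$. In the second case $t_i+2n=g(6q-1)$, so Proposition \ref{prop:exist}(1) gives an economical set. Since $g$ is odd and $n^{14/15}\le g\le n^{18/19}$, the numbers $\tau_i$ are odd and distinct, and $|t_i-4n|\le n^{18/19}$. Proposition \ref{prop:assembly} applies.
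\end{proof}

\section{Proof of Proposition \ref{prop:exist} (Existence of economical sets)}\label{sec:technical}

In both parts it is enough to find at least $n^{1/10}$ suitable sizes, since we may then discard some of them.

\subsection{The distance Laplacian}

Put $B=(t+n)r+2n/g$ and $d=2r$. By \eqref{eq:DL},
\[
\Delta(s)=g\,(B-ds),\qquad n\le B\le8n^{11/10}.
\]
Choose integers $x_0\equiv1$ and $y_0\equiv B\pmod d$ in the interval $(\sqrt B-2d,\sqrt B-d]$. Let $H=\lceil n^{1/17}\rceil$. For $0\le i,j<H$ put
\[
x=x_0-di,\qquad y=y_0-dj,\qquad s=(B-xy)/d .
\]
Then $s$ is an integer and $\Delta(s)=gxy$. Both $x$ and $y$ lie between $\sqrt B-d(H+1)>0$ and $\sqrt B-d$. It follows that
\[
2\le\sqrt B\le s\le2(H+1)\sqrt B\le n^{4/5}.
\]

By the divisor bound, each $s$ arises from $n^{o(1)}$ pairs $(i,j)$. So we obtain $n^{2/17-o(1)}\ge n^{1/10}$ different sizes. All the numbers $\Delta(s)$ are products of $g$, the $H$ values of $x$ and the $H$ values of $y$. Each of these is at most $n$, so at most $(2H+1)\log_2n\le n^{1/15}$ primes occur. \qed

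\subsection{The distance signless Laplacian}

Here we choose the two factors in \eqref{eq:DQ} first, and solve for $n$ and $s$. The system $u=3n-13-2s$, $w=10n-41-4s$ is equivalent to
\begin{equation}\label{eq:solve}
4n=w-2u+15,\qquad 8s=3w-10u-7 .
\end{equation}
All implied constants below are absolute.

Let $q$ be a large power of $3$. Let $\mathcal X$ be the set of products of $13$ distinct primes from $(q,2q]$. By Chebyshev's estimate, $|\mathcal X|\gg q^{13}/(\log q)^{13}$. The elements of $\mathcal X$ are coprime to $8q$ and lie in $(q^{13},(2q)^{13}]$.

Cut this range into $O(q^4)$ intervals of length $q^9$, and cut each interval into residue classes modulo $8q$. One of the $O(q^5)$ pieces contains a subset $\mathcal X_0\subseteq\mathcal X$ with
\[
|\mathcal X_0|\gg q^8/(\log q)^{13}.
\]
Let $x_0$ be its residue modulo $8q$. Choose integers $\alpha$ and $\beta$ such that
\begin{align*}
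\alpha x_0&\equiv3q-13\pmod{8q}, & q^5&\le\alpha<q^5+8q,\\
\beta x_0&\equiv10q-41\pmod{8q}, & q&\le3\beta-10\alpha<25q .
\end{align*}
This is possible because $x_0$ is invertible modulo $8q$, and each range allows $8q$ consecutive integers.

For $x\le y$ in $\mathcal X_0$, put $u=\alpha x$ and $w=\beta y$, and define $n$ and $s$ by \eqref{eq:solve}. The congruences give $4n\equiv4q\pmod{8q}$ and $3w-10u-7\equiv0\pmod8$. So $n$ is an odd multiple of $q$, and $s$ is an integer. Moreover
\[
4n-15=\beta(y-x)+(\beta-2\alpha)x,\qquad
8s+7=3\beta(y-x)+(3\beta-10\alpha)x .
\]
Since $0\le y-x\le q^9$ and $\beta-2\alpha\asymp\beta\asymp q^5$, we get $n\asymp q^{18}$ and $s\asymp q^{14}$.

As the pair $(x,y)$ varies, $n$ stays in an interval of length $O(q^{14})$. Being a multiple of $q$, it takes $O(q^{13})$ values. There are $\gg q^{16}/(\log q)^{26}$ pairs, so some $n$ arises from $\gg q^3/(\log q)^{26}$ of them. Fix this $n$. Different pairs give different sizes $s$, because $(n,s)$ determines $(u,w)$.

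For large $q$ we thus have at least $n^{1/10}$ sizes, all in $[2,n^{4/5}]$. By \eqref{eq:DQ}, each of them has $\Delta(s)=\alpha\beta xy$. The primes that occur either divide $\alpha\beta$ or lie in $(q,2q]$, so there are at most $q+O(\log q)\le n^{1/15}$ of them. Finally $n^{1/19}\le q\le n^{1/15}$, and $n\to\infty$ with $q$. \qed

\section{Closing remarks}

Our results say nothing against the spectral conjecture of Aouchiche and Hansen \cite{AH18}, which remains open as far as we know. The exchange rule needs two bundles with the same matrix $\Gamma$ at one value of $\lambda$. To obtain cospectral trees in this way, one would need the same $\Gamma$ for all $\lambda$. Theorem \ref{thm:C} does show that the Smith forms at a fixed finite set of even values of $\lambda$ cannot take the place of the spectrum.

We have made no attempt to optimize the exponent $1/20$ or the order $7162$. By \cite{AA}, two trees with the same Smith form of $D^L$ have more than $20$ vertices. For $D^Q$ our proof goes through the pigeonhole principle and gives only very large trees. It would be good to have a small pair, and to know whether such pairs exist for every large $n$.

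Finally, our trees have very particular transmissions. We do not know whether almost all trees are determined by either Smith form.

\end{document}
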